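\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\trans}{\mathrm{trans}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{corollary}[defn]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Effective Pila--Wilkie bounds without parameterization]{Effective Pila--Wilkie bounds for unrestricted Pfaffian surfaces without parameterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the effective Pila--Wilkie theorem of Jones and Thomas for surfaces implicitly defined from unrestricted Pfaffian functions. It uses no parameterization theorem, cell decomposition or stratification. The only fact needed about Pfaffian functions is Khovanskii's bound for the number of non-degenerate solutions of a system of equations.
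\end{abstract}
\keywords{Pfaffian functions, effectivity, rational points, determinant method}
\subjclass[2020]{03C64, 11U09, 14G05}
\maketitle

\section{Introduction}

Let $X$ be a subset of $\R^n$. We write $X^{\alg}$ for the union of the infinite connected semialgebraic subsets of $X$, and put $X^{\trans}=X\setminus X^{\alg}$. A rational point has \emph{height at most $T$} if the numerators and denominators of its coordinates, in lowest terms, are at most $T$ in modulus. The set of such points on a set $Y$ is denoted $Y(\Q,T)$. Pila and Wilkie \cite{PW} proved that if $X$ is definable in an o-minimal expansion of the real field, then $\#X^{\trans}(\Q,T)\le c(X,\epsilon)T^\epsilon$ for every $\epsilon>0$. Their argument does not compute the constant. Jones and Thomas \cite{JT} computed it for surfaces implicitly defined from Pfaffian functions, without restricting these functions to compact sets. The model case is the following.

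\begin{theorem}\label{thm:intro}
Let $X$ be the graph of a Pfaffian function $f\colon\R^2\to\R$ of complexity at most $B$, and let $\epsilon>0$. Then $\#X^{\trans}(\Q,T)\le cT^\epsilon$ for all $T\ge1$, where $c$ can be computed from $B$ and $\epsilon$ alone.
\end{theorem}

We give a new proof of their main result \cite[Corollary 6.5]{JT} in full; it is Corollary \ref{cor:JT} below. The argument applies equally to implicitly defined functions on any open set, in any number of variables (Theorem \ref{thm:main}).

The proof in \cite{JT} makes effective, for surfaces, the $C^r$-parameterization theorem of Yomdin and Gromov \cite{Yom,Gro}. Binyamini, Jones, Schmidt and Thomas \cite{BJST} extended the result to sub-Pfaffian sets of any dimension, using the cell decomposition of \cite{BV} and the streamlined parameterization of \cite{BN21}. Binyamini, Novikov and Zak \cite{BNZ} obtained polylogarithmic bounds from a parameterization which is allowed to miss a small set. All of these proofs parameterize families of restricted sets and reach unrestricted sets by exhaustion. The complex-analytic method of \cite{BN17} avoids parameterization, but needs holomorphic extensions. The results of \cite{BJST,BNZ} are stronger than ours, and what is offered here is the proof. Apart from Khovanskii's bound, it needs only Sard's theorem, calculus and linear algebra.

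Here is the idea. As in the method of Bombieri and Pila \cite{BP}, we must divide a finite set of points into few parts, on each of which all determinants of monomials are small. We change basis in the space of polynomials so that the largest determinant becomes that of the identity matrix. The new basis functions are bounded by $1$ at our points, and their complexity does not depend on the change of basis. We then divide the set into a \emph{bounded} number of parts, each of which the new functions map close to a linear subspace of small dimension. Away from certain level sets of derivatives, this is Taylor's theorem. Near those level sets, it follows by induction on dimension, and no derivatives need to be controlled there. Each part has a much smaller largest determinant, so we change basis again and repeat. This repetition does the work usually done by parameterization.

Several ingredients are borrowed. The determinant method is from \cite{BP}. The final induction is that of \cite{PW}, with projections to free coordinates as in \cite{BvdD}. Taking the fastest-varying functions as coordinates, and bounding derivatives away from an exceptional set by the mean value theorem, are familiar from parameterization; the closest arguments we know are in \cite{BNZ}. Iterating a fixed-scale estimate after rescaling is in the spirit of \cite{Yom}. Normalizing by a largest determinant is the classical device behind Auerbach bases and Fekete points, and our way of weighing covers resembles Oberlin's affine Hausdorff measure \cite{Obe}. We are not aware of an earlier proof which combines these ideas to dispense with parameterization.

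Section \ref{sec:prelims} fixes terminology. Section \ref{sec:plates} contains the geometric step and Section \ref{sec:hyp} the iteration. The counting theorems are deduced in Section \ref{sec:counting}.

\section{Preliminaries on Pfaffian functions}\label{sec:prelims}

A quantity is \emph{bounded effectively} in some parameters if it is at most a computable function of them. Here a real bound $B$ is read as $\lceil B\rceil$, and a small parameter $\epsilon$ as $\lceil1/\epsilon\rceil$. We write $|\cdot|$ for the maximum norm on $\R^N$, and $|\alpha|$ for the order of a multi-index.

\begin{defn}
Let $V\subseteq\R^\ell$ be a product of open intervals, not necessarily bounded. Analytic functions $f_1,\dots,f_e$ on $V$ form a \emph{Pfaffian chain} if $\partial f_j/\partial z_i=P_{ij}(z,f_1,\dots,f_j)$ for some real polynomials $P_{ij}$. A function $P(z,f_1,\dots,f_e)$, with $P$ a real polynomial, is \emph{Pfaffian}. It has \emph{complexity at most $B$} if $\ell$, $e$ and the degrees of $P$ and the $P_{ij}$ are at most $B$. A map is Pfaffian if its components are.
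\end{defn}

Pfaffian functions which occur together will always share a chain. Sums, products and partial derivatives are Pfaffian, with effectively bounded complexity. It is essential for us that complexity ignores coefficients: the bound $B$ is preserved by taking real linear combinations and by adding constants.

\begin{theorem}[Khovanskii {\cite[\S3.12]{Kho}}; see also {\cite[\S3]{GV}}]\label{thm:Kh}
Let $p\colon V\to\R^\ell$ be Pfaffian of complexity at most $B$. The number of $z\in V$ with $p(z)=0$ and $\det(\partial p/\partial z)(z)\ne0$ is bounded effectively in $B$.
\end{theorem}

The bound is independent of $V$, so the statement for bounded $V$ implies the general one. The functions whose graphs we study are those of \cite[Definition 2.3]{JT}.

\begin{defn}\label{def:IP}
Let $U\subseteq\R^k$ be open. A function $F\colon U\to\R$ belongs to $IP(B)$ if there are a product of open intervals $V\subseteq\R^{k+m}$, a Pfaffian map $p\colon V\to\R^m$ of complexity at most $B$, and a continuous map $\mathbf F\colon U\to\R^m$ with first component $F$, such that the graph of $\mathbf F$ lies in
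\[
\{(x,y)\in V: p(x,y)=0,\ \det(\partial p/\partial y)(x,y)\neq0\}.
\]
\end{defn}

Continuity is tacit in \cite{JT}, where it is used, for instance, in proving Corollary 2.6. It cannot be dropped, as the indicator function of $\Q^2$ and $p=y(y-1)$ show.

\begin{defn}
A \emph{Pfaffian manifold} of dimension $k$ and complexity at most $B$ is a set $M=\{z\in V:p_1(z)=\dots=p_{\ell-k}(z)=0\}$, where the $p_i$ are Pfaffian of complexity at most $B$ and their differentials are independent at each point of $M$. It may be empty or disconnected, and it is closed in $V$.
\end{defn}

We use three constructions. In each, the resulting complexities are effectively bounded in those of the data.

\emph{Level sets.} If $k\ge1$ and $f$ is Pfaffian, then by Sard's theorem $M\cap\{f=\lambda\}$ is a Pfaffian manifold of dimension $k-1$ for almost every $\lambda\in\R$. Its complexity does not depend on $\lambda$.

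\emph{Inverting a function.} Suppose that $p_1,\dots,p_{\ell-k}$ and $J$ are Pfaffian, and that the $dp_i$ are independent on $\{p=0,\ J\ne0\}$. Through $z\mapsto(z,1/J(z))$, we identify this set with the Pfaffian manifold $\{p=0,\ wJ=1\}\subseteq V\times\R$.

\emph{Coordinates.} For a Pfaffian map $u=(u_1,\dots,u_k)$, put $J_u=\det(\partial(p,u)/\partial z)$. Then $u$ is a system of local coordinates on $M$ exactly at the points of $M_u=M\cap\{J_u\neq0\}$. By Cramer's rule, the coordinate vector fields $\partial_i=\partial/\partial u_i$ on $M_u$ satisfy
\begin{equation}\label{eq:cramer}
\partial_i f=J_{(u_1,\dots,u_{i-1},f,u_{i+1},\dots,u_k)}\big/J_u .
\end{equation}
Regard $M_u$ as a Pfaffian manifold by adjoining $w=1/J_u$. By \eqref{eq:cramer} and the identity $\partial_iw=-w^2\partial_iJ_u$, every derivative $\partial^\alpha f$ of a Pfaffian function $f$ is the restriction to $M_u$ of a Pfaffian function, whose complexity is bounded effectively in $|\alpha|$ and the complexities of $p$, $u$ and $f$.

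\section{Covering lemmas}\label{sec:plates}

In this section we fix integers $r\ge n\ge1$ and put $s=n/r\le1$.

\begin{defn}
A \emph{plate of thickness $\eta\ge0$} in $\R^N$ is a set $E+[-\eta,\eta]^N$, where $E$ is a linear subspace of dimension at most $r^{n-1}$. A set is \emph{$(L,\theta)$-flat} if it is covered by at most $L$ plates whose thicknesses satisfy $\sum_j\eta_j^s\le\theta$.
\end{defn}

Coordinate projections preserve $(L,\theta)$-flatness, and the parameters $L$ and $\theta$ add under unions. Since $(\eta+\rho)^s\le\eta^s+\rho^s$,
\begin{equation}\label{eq:thicken}
\text{the closed $\rho$-neighbourhood of an $(L,\theta)$-flat set is $(L,\theta+L\rho^s)$-flat.}
\end{equation}

\begin{proposition}\label{prop:flat}
Let $M\subseteq V$ be a Pfaffian manifold of dimension $k<n$ and let $\Phi=(\phi_1,\dots,\phi_N)\colon V\to\R^N$ be Pfaffian, both of complexity at most $B$. Let $R\ge1$ and $0<\theta\le1$. There is an integer $L$, computable from $B,N,R,r,\theta$, such that $\Phi(S)$ is $(L,\theta)$-flat for every finite set $S\subseteq M$ on which $|\Phi|\le R$.
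\end{proposition}

\begin{proof}
We use induction on $k$; `effective' refers to the parameters $B,N,R,r,\theta$. If $k=0$, then Theorem \ref{thm:Kh} bounds $\#M$, and each point of $\R^N$ lies in a plate of thickness $0$. Suppose that $k\ge1$, and fix $S$.

\smallskip
\emph{Step 1: coordinates.} Append to $\Phi$ the functions $\kappa z_1,\dots,\kappa z_\ell$, with $\kappa>0$ so small that $|\Phi|\le R$ still holds on $S$. As projections preserve flatness, we may thus assume that $\Phi$ is an immersion. For each $a\in S$, choose a $k$-tuple $u$ of components of $\Phi$ maximizing $|J_u(a)|$. Then $J_u(a)\ne0$, and \eqref{eq:cramer} gives
\begin{equation}\label{eq:first}
|\partial_i\phi_l(a)|\le1\qquad\text{for all }i,l.
\end{equation}
Splitting $S$ into at most $N^k$ parts and dividing $\theta$ by $N^k$, we may assume that the same $u$ serves for all $a\in S$. Replace $M$ by $M_u$, and accordingly $V$ by $V\times\R$. Now $u$ is a system of local coordinates everywhere on $M$, and the functions $\partial^\alpha\phi_l$ with $|\alpha|\le r$ are Pfaffian of effectively bounded complexity.

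\smallskip
\emph{Step 2: walls.} Given $\rho\in(0,1]$, take $\lambda\in(1,2)$ and a compact box $K\subseteq V$ with $S$ in its interior. Put $\Lambda_j=\lambda(2/\rho)^{j-1}$. The \emph{walls} are the sets
\[
M\cap\{\partial^\alpha\phi_l=\pm\Lambda_{|\alpha|}\}\qquad(1\le|\alpha|\le r,\ 1\le l\le N),
\]
together with the intersections of $M$ with the hyperplanes bounding $K$. By Sard's theorem, we can choose $\lambda$ and $K$ so that all the walls are Pfaffian manifolds of dimension $k-1$.

The number of walls and their complexities have effective bounds independent of $\rho$, $\lambda$ and $K$. Apply the inductive hypothesis to each wall, with $\theta/3$ shared equally among them. We get an effective $L_1\ge1$, \emph{independent of $\rho$}, such that $\Phi(S')$ is $(L_1,\theta/3)$-flat whenever $S'$ is a finite subset of the union of the walls on which $|\Phi|\le R+2$. We now fix $\rho=\frac12(\theta/(3L_1))^r$, so that $L_1(2\rho)^s\le\theta/3$.

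\smallskip
\emph{Step 3: points near a wall.} For $a\in S$ and $v\in\R^k$ with $\sum|v_i|\le1$, let $\gamma_{a,v}$ be the maximal integral curve in $M$ of $\partial_v=\sum v_i\partial_i$ with $\gamma_{a,v}(0)=a$. Thus $u(\gamma_{a,v}(t))=u(a)+tv$. Call $a$ \emph{bad} if some $\gamma_{a,v}$ meets a wall at a time $t\in[0,\rho]$, and \emph{good} otherwise.

Let $a$ be bad, and let $a'$ be the first point at which such a curve meets a wall. By \eqref{eq:first} and continuity, $|\partial_i\phi_l|\le\Lambda_1<2$ along the curve from $a$ to $a'$. Hence $|\Phi(a)-\Phi(a')|\le2\rho$, and in particular $|\Phi(a')|\le R+2$. By Step 2 and \eqref{eq:thicken}, the image under $\Phi$ of the set of bad points is $(L_1,2\theta/3)$-flat.

\smallskip
\emph{Step 4: the remaining points.} Let $a$ be good. The curves $\gamma_{a,v}$ cannot leave the compact set $M\cap K$ without meeting a wall, so they are all defined on $[0,\rho]$. The union $\Gamma$ of the arcs $\gamma_{a,v}([0,\rho])$ is connected and meets no wall. We claim that
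\begin{equation}\label{eq:higher}
|\partial^\alpha\phi_l|<\Lambda_{|\alpha|}\quad\text{on }\Gamma,\qquad\text{for }1\le|\alpha|\le r\text{ and all }l.
\end{equation}
By connectedness, it suffices to verify each inequality at one point of $\Gamma$. For $|\alpha|=1$, use \eqref{eq:first}. Suppose that the inequality holds for some $\alpha$ of order $j<r$. Along the integral curve of $\partial_i$ from $a$, the function $\partial^\alpha\phi_l$ changes by less than $2\Lambda_j$ in time $\rho$. The mean value theorem then gives a point of $\Gamma$ at which $|\partial_i\partial^\alpha\phi_l|<2\Lambda_j/\rho=\Lambda_{j+1}$. This proves the claim.

Let $0<\delta\le\rho$. Choose $\zeta\in(\delta/k)\Z^k$ with $|\zeta-u(a)|\le\delta/k$, and put $v=(\zeta-u(a))/\delta$ and $b=\gamma_{a,v}(\delta)$. Then $u(b)=\zeta$. Expand $\Phi\circ\gamma_{a,v}$ about $t=\delta$. By Taylor's theorem and \eqref{eq:higher},
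\[
\Bigl|\Phi(a)-\sum_{j<r}\frac{(-\delta)^j}{j!}\,\partial_v^j\Phi(b)\Bigr|\le\Lambda_r\delta^r\le(2\delta/\rho)^r .
\]
The sum lies in the span of the vectors $\partial^\alpha\Phi(b)$ with $|\alpha|<r$. This space depends only on $b$ and has dimension at most $r^k\le r^{n-1}$. So $\Phi(a)$ lies in a plate of thickness $(2\delta/\rho)^r$ determined by $b$.

It remains to count the possible points $b$. As $u$ consists of components of $\Phi$, we have $|\zeta|\le R+1$. For each $\zeta$, the fibre $M\cap\{u=\zeta\}$ is a Pfaffian manifold of dimension $0$, so Theorem \ref{thm:Kh} bounds its size. Hence there are at most $C\delta^{-k}$ points $b$, with $C\ge1$ effective and independent of $\delta$. Since $k<n$, the $s$th powers of the thicknesses of the corresponding plates have sum at most
\[
C\delta^{-k}(2\delta/\rho)^n\le C(2/\rho)^n\delta .
\]
Take $\delta=\theta(\rho/2)^n/(3C)$, which makes this at most $\theta/3$. Together with Step 3, this shows that $\Phi(S)$ is $(L_1+C\delta^{-k},\theta)$-flat.
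\end{proof}

We also need to cover zero sets, which may be singular. For a Pfaffian manifold $M$ and a Pfaffian function $\psi$, let $Z(M,\psi)$ be the set of points of $M$ at which $\psi$ vanishes, but near which it does not vanish identically on $M$.

\begin{corollary}\label{cor:flat}
Let $M$ be a Pfaffian manifold of dimension $n$, let $\psi$ be a Pfaffian function and let $\Phi$ be a Pfaffian map to $\R^N$, all of complexity at most $B$. Let $0<\theta\le1$. There is an integer $L$, computable from $B,N,r,\theta$, such that $\Phi(S)$ is $(L,\theta)$-flat for every finite set $S\subseteq Z(M,\psi)$ on which $|\Phi|\le1$.
\end{corollary}

\begin{proof}
Take $L$ from Proposition \ref{prop:flat} with $k=n-1$, $R=2$, complexity $2B$ and $\theta/2$ in place of $\theta$. Choose $\rho\in(0,1]$ with $L\rho^s\le\theta/2$. Each $a\in S$ has a connected neighbourhood in $M$ on which $|\Phi-\Phi(a)|\le\rho$, and on it $\psi^2$ takes every sufficiently small positive value. So, if $\tau>0$ is a small enough regular value of $\psi^2$ on $M$, there is a finite subset $S'$ of the Pfaffian manifold $M\cap\{\psi^2=\tau\}$ such that $|\Phi|\le2$ on $S'$ and each point of $\Phi(S)$ is within $\rho$ of $\Phi(S')$. The set $\Phi(S')$ is $(L,\theta/2)$-flat, and we conclude by \eqref{eq:thicken}.
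\end{proof}

\section{Effective covering by hypersurfaces}\label{sec:hyp}

By a hypersurface we mean the zero set of a non-zero real polynomial.

\begin{proposition}\label{prop:hyp}
Let $M$ be a Pfaffian manifold of dimension $n\ge1$, let $\psi$ be a Pfaffian function and let $\xi$ be a Pfaffian map to $\R^n$, all of complexity at most $B$. Put $Z=Z(M,\psi)$ and let $0<\epsilon\le1$. There are $c$ and $D$, bounded effectively in $B$ and $\epsilon$, such that for all $T\ge1$ the set $\xi(Z)(\Q,T)$ is covered by at most $cT^\epsilon$ hypersurfaces in $\R^n$ of degree at most $D$.
\end{proposition}

\begin{proof}
Put
\[
\nu=\lceil8n^2/\epsilon\rceil,\qquad d=2\nu^{n-1},\qquad r=\nu^n,\qquad N=d^n,\qquad\sigma=\frac{2n}{rN},\qquad D=nd.
\]
Then $r\ge n$, $r^{n-1}\le N/2$ and $\sigma\le1$. Let $\mu$ be the map to $\R^N$ whose components are the monomials in $\xi_1,\dots,\xi_n$ of degree less than $d$ in each variable. For a finite set $S\subseteq Z$, put
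\[
\Delta(S)=\max_{a_1,\dots,a_N\in S}\bigl|\det(\mu(a_1),\dots,\mu(a_N))\bigr|,
\]
with $\Delta(\emptyset)=0$. If $\Delta(S)=0$, then $\mu(S)$ does not span $\R^N$, so $\xi(S)$ lies on a single hypersurface of degree at most $D$.

\smallskip
\emph{Step 1: splitting.} We show that there is an $L$, bounded effectively in $B$ and $\epsilon$, such that every finite $S\subseteq Z$ with $\Delta(S)>0$ is a union of at most $L$ subsets $S_j$ with
\begin{equation}\label{eq:split}
\sum_j\Delta(S_j)^\sigma\le\tfrac12\Delta(S)^\sigma .
\end{equation}

Let $G=(\mu(a_1),\dots,\mu(a_N))$ be a matrix attaining the maximum $\Delta(S)$, and put $\Phi=G^{-1}\mu$. By Cramer's rule and maximality, $|\Phi|\le1$ on $S$. The components of $\Phi$ are linear combinations of those of $\mu$, so their complexity is bounded independently of $G$. Corollary \ref{cor:flat}, with $\theta=(2\cdot4^NN!)^{-1}$, therefore gives an $L$ independent of $S$ such that $\Phi(S)$ is $(L,\theta)$-flat. Let $S_j$ consist of the points of $S$ sent into the $j$th plate $E_j+[-\eta_j,\eta_j]^N$. Note that $\eta_j\le1$.

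Given $b_1,\dots,b_N\in S_j$, write $\Phi(b_i)=e_i+f_i$ with $e_i\in E_j$ and $|f_i|\le\eta_j$, so that $|e_i|\le2$. Expand $\det(\Phi(b_1),\dots,\Phi(b_N))$ by multilinearity into $2^N$ determinants. As $\dim E_j\le N/2$, each non-zero term has at least $N/2$ of the $f_i$ among its columns, and so has modulus at most $2^NN!\,\eta_j^{N/2}$. Multiplying by $|\det G|$, we obtain
\[
\Delta(S_j)\le4^NN!\,\eta_j^{N/2}\Delta(S).
\]
Since $\sigma N/2=n/r=s$ and $\sum\eta_j^s\le\theta$, this gives \eqref{eq:split}.

\smallskip
\emph{Step 2: iteration.} Choose a finite set $S_0\subseteq Z$ with $\xi(S_0)=\xi(Z)(\Q,T)$, and put $H=T^{ndN}$. For $a\in S_0$, the entries of $\mu(a)$ are rational numbers of modulus at most $T^{nd}$, with a common denominator at most $T^{nd}$. So, for $S\subseteq S_0$,
\begin{equation}\label{eq:liouville}
\Delta(S)=0\qquad\text{or}\qquad H^{-1}\le\Delta(S)\le N!\,H.
\end{equation}
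We claim that if $S\subseteq S_0$ and $\Delta(S)>0$, then $\xi(S)$ is covered by at most $2L(H\Delta(S))^\sigma$ hypersurfaces of degree at most $D$. We use induction on $\#S$. Split $S$ as in Step 1; by \eqref{eq:split}, each $S_j$ is a proper subset. Parts with $\Delta(S_j)=0$ need one hypersurface each, and the inductive hypothesis applies to the others. By \eqref{eq:split} and the lower bound in \eqref{eq:liouville}, the total is at most
\[
L+2L\sum_j(H\Delta(S_j))^\sigma\le L+L(H\Delta(S))^\sigma\le2L(H\Delta(S))^\sigma,
\]
as claimed. By the upper bound in \eqref{eq:liouville}, at most $2L\,N!\,H^{2\sigma}$ hypersurfaces cover $\xi(S_0)$. Finally, $H^{2\sigma}=T^{4n^2d/r}=T^{8n^2/\nu}\le T^\epsilon$.
\end{proof}

\section{Counting results}\label{sec:counting}

A \emph{patch} of dimension $n$ and degree at most $D$ in $\R^{k+1}$ is a set
\[
W=\{q\in\R^{k+1}:P(q)=0,\ \det(\partial P/\partial q_I)(q)\ne0\},
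\]
where $P$ is a tuple of $k+1-n$ polynomials of degree at most $D$ and $q_I$ is a tuple of $k+1-n$ of the coordinates. We write $\xi(q)\in\R^n$ for the remaining coordinates. A patch is a semialgebraic manifold of dimension $n$. With no equations, $\R^{k+1}$ is itself a patch.

\begin{proposition}\label{prop:patch}
Let $U\subseteq\R^k$ be open and let $X$ be the graph of a function $F\colon U\to\R$ in $IP(B)$. Let $W\subseteq\R^{k+1}$ be a patch of degree at most $D$, and let $0<\epsilon\le1$. There is a constant $c$, bounded effectively in $B$, $D$ and $\epsilon$, such that $\#(X^{\trans}\cap W)(\Q,T)\le cT^\epsilon$ for all $T\ge1$.
\end{proposition}

\begin{proof}
We use induction on the dimension $n$ of $W$, noting that $k\le B$. If $n=0$, then Theorem \ref{thm:Kh} bounds $\#W$. Suppose that $n\ge1$. Take $V$, $p$ and $\mathbf F$ as in Definition \ref{def:IP}, write $q=(x,t)$ with $t\in\R$, and put
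\begin{gather*}
J=\det(\partial P/\partial q_I)\cdot\det(\partial p/\partial y),\\
M=\{(x,t,y):(x,y)\in V,\ P(x,t)=0,\ p(x,y)=0,\ J\neq0\}.
\end{gather*}
The Jacobian matrix of $(P,p)$ with respect to $(q_I,y)$ is block triangular with determinant $J$. So, on inverting $J$, the set $M$ is a Pfaffian manifold of dimension $n$, with complexity bounded effectively in $B$ and $D$. The map $\iota(x,t)=(x,t,\mathbf F(x))$ sends $W\cap(U\times\R)$ continuously into $M$. Put $\psi=y_1-t$, so that $\psi(\iota(x,t))=F(x)-t$.

Let $q\in X\cap W$, so that $\psi(\iota(q))=0$. Suppose that $\psi$ vanishes on a neighbourhood of $\iota(q)$ in $M$. Then $X$ contains the intersection of $W$ with a small open ball about $q$. The connected component of $q$ in this intersection is semialgebraic and infinite, so $q\in X^{\alg}$. Therefore $\iota(X^{\trans}\cap W)\subseteq Z(M,\psi)$.

Apply Proposition \ref{prop:hyp} to $M$, $\psi$ and $\xi$, with $\epsilon/2$. We get at most $c_1T^{\epsilon/2}$ non-zero polynomials $Q(\xi)$, of degree at most $D_1$, such that every $q\in(X^{\trans}\cap W)(\Q,T)$ satisfies $Q(\xi(q))=0$ for one of them. Here $c_1$ and $D_1$ are bounded effectively in $B$, $D$ and $\epsilon$.

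For such $q$ and $Q$, consider a partial derivative of $Q$ of least order which does not vanish at $\xi(q)$. It has the form $\partial Q'/\partial\xi_i$, where $Q'$ is a partial derivative of $Q$, possibly $Q$ itself, with $Q'(\xi(q))=0$. As $Q'$ does not involve $q_I$, the Jacobian determinant of $(P,Q')$ with respect to $(q_I,\xi_i)$ is $\det(\partial P/\partial q_I)\cdot\partial Q'/\partial\xi_i$, which is non-zero at $q$. So $q$ lies in the patch of dimension $n-1$ defined by $(P,Q')$ and $(q_I,\xi_i)$.

Each $Q$ gives rise to at most $n(D_1+1)^n$ such patches, all of degree at most $\max\{D,D_1\}$. The inductive hypothesis, applied to each of them with $\epsilon/2$, completes the proof.
\end{proof}

Taking $W=\R^{k+1}$, and replacing $\epsilon$ by $\min\{\epsilon,1\}$, we obtain the counting theorem.

\begin{theorem}\label{thm:main}
Let $U\subseteq\R^k$ be open, let $F\colon U\to\R$ lie in $IP(B)$, and let $\epsilon>0$. There is a constant $c$, bounded effectively in $B$ and $\epsilon$, such that
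\[
\#\operatorname{graph}(F)^{\trans}(\Q,T)\le cT^\epsilon\qquad\text{for all }T\ge1.
\]
\end{theorem}

The main result of Jones and Thomas is the case in which $U$ is an open cell in the plane.

\begin{corollary}[{\cite[Corollary 6.5]{JT}}]\label{cor:JT}
Let $-\infty\le a<b\le+\infty$ and $\epsilon>0$. Let $g<h$ be functions on $(a,b)$, where $g$ is in $IP(B)$ or is identically $-\infty$, and $h$ is in $IP(B)$ or is identically $+\infty$. If $F$ is a function in $IP(B)$ with domain
\[
\{(x_1,x_2):a<x_1<b,\ g(x_1)<x_2<h(x_1)\},
\]
then $\#\operatorname{graph}(F)^{\trans}(\Q,T)\le cT^\epsilon$ for all $T\ge1$, with $c$ bounded effectively in $B$ and $\epsilon$. \qed
\end{corollary}

Theorem \ref{thm:intro} also follows, since the equation $y-f(x)=0$ shows that a Pfaffian function $f$ on $\R^2$ of complexity at most $B$ lies in $IP(B+1)$.

\end{document}
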